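# The Prym–Tjurin theorem for cubic hypersurfaces from one blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Shen realized the primitive cohomology and Chow groups of a smooth cubic hypersurface $X$ by a Prym–Tjurin construction on the variety $S$ of lines meeting a general rational curve $C$ of degree $e\ge2$. We give a short proof of the whole theorem, including its integral statements. The blow-up of $\mathbb P(T_X|_C)$ along $S$ covers $X$ with degree $2e$. The blow-up formula gives the exponent $2e$, and integral surjectivity holds because a sphere lifts to any unramified covering.

## 1. Introduction

Let $X\subset\mathbb P^{n+1}$ be a smooth complex cubic of dimension $n\ge3$, with hyperplane class $h$. Let $F$ be its variety of lines, $g$ the Plücker class, and $q:P\to X$ the evaluation map of the universal line. For a general smooth rational curve $C\subset X$ of degree $e\ge2$, put

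$$S=q^{-1}(C)=\{(l,x):x\in l\cap C\},\qquad E=\{(l,x,y):(l,x)\in S,\ y\in l\}.$$

The projection $p:E\to S$ and the map $r:E\to X$, $r(l,x,y)=y$, define
$$\Phi=p_*r^*,\qquad \Psi=r_*p^*.$$
Let $g'$ be the pull-back of the class of a point of $C$.

The variety $S$ is smooth of dimension $n-2$. For general $(l,x)\in S$, exactly $5e-5$ lines $l_i$ meet both $l$ and $C$ away from $x$. (Both facts are reproved in §5.) The *incidence correspondence* $I\subset S\times S$ is the closure of the graph of $(l,x)\mapsto\sum(l_i,l_i\cap C)$. Write $\sigma$ for its action.

Cohomology is taken modulo torsion. A cohomology or Chow class on $S$ is *primitive* if its intersection number with every polynomial in $g,g'$ is zero. On $X$ we use polynomials in $h$. A superscript $\circ$ denotes primitive classes. Thus $H^n(X,\mathbb Z)^\circ$ is the usual primitive cohomology, and $A_i(X)=\mathrm{CH}_i(X)^\circ$ is the group of classes of degree zero.

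**Theorem** (Shen [S2]).

1. *The operator $\sigma$ preserves $H^*(S,\mathbb Z)^\circ$ and $\mathrm{CH}_*(S)^\circ$, and on both it satisfies*
$$(\sigma-1)(\sigma+2e-1)=0.$$
2. *The map $\Phi$ is an isomorphism of Hodge structures*
$$H^n(X,\mathbb Z)^\circ\xrightarrow{\ \sim\ }\big((\sigma-1)H^{n-2}(S,\mathbb Z)^\circ\big)(-1),$$
*and $\Phi\alpha\cdot\Phi\beta=-2e\,\alpha\cdot\beta$ for primitive $\alpha,\beta$.*
3. *The map $\Phi$ is an isomorphism $A_i(X)_{\mathbb Q}\xrightarrow{\sim}(\sigma-1)\mathrm{CH}_{i-1}(S)^\circ_{\mathbb Q}$.*

As in [S2], the theorem follows from three statements. The first and third hold integrally, both in cohomology and in Chow groups.

- **(A)** $\Phi$ and $\Psi$ preserve primitive classes, and $\Psi\Phi=-2e$ on primitive classes of $X$.
- **(B)** $\Psi:H^{n-2}(S,\mathbb Z)^\circ\to H^n(X,\mathbb Z)^\circ$ is surjective.
- **(C)** $\Phi\Psi=\sigma-1$ on primitive classes of $S$.

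Indeed, on primitive classes $(\sigma-1)(\sigma+2e-1)=\Phi(\Psi\Phi+2e)\Psi=0$. In parts 2 and 3, $\Phi$ is injective by (A), and $\Psi$ is surjective by (B) and (A) respectively. Hence $\operatorname{Im}\Phi=\operatorname{Im}\Phi\Psi=\operatorname{Im}(\sigma-1)$. Finally, $\Phi$ has Hodge type $(-1,-1)$, and $\Phi\alpha\cdot\Phi\beta=\alpha\cdot\Psi\Phi\beta=-2e\,\alpha\cdot\beta$.

### Previous work

When $C$ is a line, the analogous Prym construction is due to Mumford for threefolds [CG, Appendix C] and to Izadi [Iz] for cohomology in higher dimensions. Huybrechts [Hu] reproves and refines the case of a line on a fourfold. Shen treated rational curves on threefolds in [S1].

To our knowledge, [S2] is the only proof of the full theorem. It has three separate parts:

- (A) comes from joining arbitrary topological or algebraic cycles to $C$, using moving lemmas, resolution of singularities and Schubert calculus.
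- (B) comes from the Clemens–Letizia method, following Shimada, with a local study of singular varieties of lines along a Lefschetz pencil.
- (C) comes from deforming $C$ and analysing a limit of correspondences through an auxiliary rational map.

### What is new

Only the proof is new. A single map of degree $2e$ gives both (A) and (B). For $C$ a line, this map is the classical unirational parametrization [CG, Appendix B], applied to Chow groups by Murre [Mu] and Mboro [Mb].

For (B) we keep the idea of degenerating to a nodal cubic. However, we need only one explicit degeneration, and we never study a singular variety of lines: a vanishing sphere lifts to the cover, and its lift is automatically primitive. For (C), one local equation and a degree count replace the limit argument. No result of [S1] or [S2] is used.

### Standard facts used

Besides textbook intersection theory [Fu] and deformation theory of rational curves [Ko], we use three facts. All three are also inputs to [S2], apart from the adjunction formula for $K_F$.

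- **(F)** $F$ is smooth and irreducible of dimension $2n-4$, with $K_F=(4-n)g$. The fibre $F_x=q^{-1}(x)$ is a $(2,3)$ complete intersection in $\mathbb P(T_xX)$, except at finitely many points $x$, where it has dimension $n-2$. See [AK] and [CS, §2].
- **(R)** On any smooth cubic of dimension at least $3$, the smooth rational curves of degree $e$ form an irreducible family. See [CS], and for threefolds also [LT, §7].
- **(L)** Let $\delta\subset X$ be the vanishing sphere of a degeneration to a cubic with one node. The orbit of $[\delta]$ under the monodromy of the family of all smooth cubics generates $H^n(X,\mathbb Z)^\circ$. See [Vo, §§2.3, 3.2].

Recall also that a smooth cubic surface contains smooth rational curves of every degree $e\ge2$. In its plane model, take a general curve of degree $d\ge1$ with a $(d-1)$-fold point at one of the six points, passing through one or none of the others. This gives $e=2d$ or $e=2d+1$.

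## 2. The blow-up: proof of (A)

In this section $C$ is any smooth rational curve of degree $e$ for which $S$ is smooth of dimension $n-2$.

Write $X=\{\langle y,y,y\rangle=0\}$ for a symmetric trilinear form. Let $B=\mathbb P(T_X|_C)$. It parametrizes pairs $(l,x)$, where $x\in C$ and $l\subset\mathbb P^{n+1}$ is a line tangent to $X$ at $x$. The classes $g,g'$ are defined on $B$.

Locally on $B$, choose vectors $x,v$ spanning $l$. Since $\langle x,x,x\rangle=\langle x,x,v\rangle=0$, a point $y=\lambda x+\mu v$ satisfies
$$\langle y,y,y\rangle=\mu^2(\lambda a+\mu b),\qquad a=3\langle x,v,v\rangle,\quad b=\langle v,v,v\rangle.$$
So $S=\{a=b=0\}\subset B$. Therefore the hypersurface
$$W=\{\lambda a+\mu b=0\}$$
in the $\mathbb P^1$-bundle of triples $(l,x,y)$ is the blow-up $\pi:W\to B$ along $S$. Its exceptional divisor is $j:E\hookrightarrow W$. The morphism $f:W\to X$, $f(l,x,y)=y$, extends $r$.

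Let $Q\subset W$ be the divisor $\mu=0$, on which $y=x$. Then $f(Q)\subset C$, and
$$W\setminus Q=\{(x,y)\in C\times X:\ x\ne y,\ \langle x,x,y\rangle=0\}.\tag{1}$$
This equation has degree $2e$ on $C$ and is linear in $y$. Hence
$$f_*1=2e,\qquad f_*g'=h.\tag{2}$$

The line bundles spanned by $x$, by $v$ modulo $x$, and by $y$ have classes $-eg'$, $eg'-g$ and $-h$. On $W$ we have $\operatorname{div}\mu=Q$ and $\operatorname{div}a=E+Q$. It follows that
$$Q=h-g+eg',\qquad E=2h+eg'-3Q.\tag{3}$$
Since $f_*Q=0$, we obtain for later use
$$\Psi(1)=f_*E=5e\,h.\tag{4}$$

On each of $X,S,B,W$, call a class *tautological* if it is a polynomial in those of $g,g',h$ that are defined there. Call it *primitive* if it is orthogonal to all tautological classes. Put $\iota=j_*p^*$ and $\rho=p_*j^*$, so that $\Psi=f_*\iota$ and $\Phi=\rho f^*$.

In rational cohomology, $f^*$ and $\pi^*$ clearly preserve tautological classes. So do $\iota$, $\rho$ and $f_*$:

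- For $\iota$, this holds because $E$ is tautological by (3).
- For $\rho$, use $p_*1=0$, $p_*h=1$, and the projective bundle relation $(h-eg')(h-g+eg')=0$ on $E$.
- For $f_*$, use (3) and $g'^2=0$ to write a tautological class as a combination of the classes $h^k$, $g'h^k$ and cycles supported on $Q$. The first two kinds are handled by (2). The last push forward to cycles on $C$, whose classes are multiples of $h^{n-1}$ or $h^n$ by the Lefschetz hyperplane theorem.

By adjunction, $f_*,\pi_*,\rho,\iota,f^*$ preserve primitive classes, in cohomology and in Chow groups. Hence so do $\Phi$ and $\Psi$.

The blow-up formula says that every class $w$ on $W$ has the form $\pi^*\beta+\iota\gamma$. Since $\pi_*\iota=0$, $\rho\pi^*=0$ and $\rho\iota=-1$, this reads
$$w=\pi^*\pi_*w-\iota\rho w.$$
Now $B$ is a projective bundle over $\mathbb P^1$. Its integral Chow and cohomology rings coincide, are torsion free, and are generated by $g,g'$. By Poincaré duality it has no nonzero primitive class. Therefore
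$$\boxed{\,f_*w=-\Psi(\rho w)\quad\text{for every primitive class }w\text{ on }W.\,}\tag{5}$$
Taking $w=f^*\alpha$ with $\alpha$ primitive gives $2e\,\alpha=-\Psi\Phi\alpha$. This proves (A). ∎

## 3. Lifting a sphere: proof of (B)

Call a smooth rational curve $C\subset X$ of degree $e$ *good* if it is free and $S$ is smooth of dimension $n-2$. This is an open condition on $(X,C)$. By Lemma 1 below, the general curve on every smooth cubic is good. For a good pair put
$$M(X,C)=\Psi\big(H^{n-2}(S,\mathbb Z)^\circ\big)\subset H^n(X,\mathbb Z)^\circ.$$

Over the space of good pairs, $X$, $S$ and $E$ vary in smooth proper families, so these subgroups form a local system. The map from good pairs to smooth cubics is smooth, because $H^1(N_{C/X})=0$. Its fibres are nonempty, and they are connected by (R). Hence $M(X,C)$ depends only on $X$, and it defines a local subsystem over the space of smooth cubics. By (L), it suffices to find one good pair for which $M(X,C)$ contains a vanishing sphere.

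Take a smooth cubic $\{G_3=0\}$ in the hyperplane $\{z_0=0\}\cong\mathbb P^n$. Take a smooth rational curve $C$ of degree $e$ on a smooth surface section of it. Let $G_2(z_1,\dots,z_{n+1})$ be a general quadratic form, and put
$$X_\varepsilon=\{z_0G_2+G_3=\varepsilon z_0^3\}\supset C.$$
Since $\{G_2=G_3=0\}\subset\mathbb P^n$ is a smooth complete intersection, the only singularity of $X_0$ is the node $o=(1:0:\dots:0)$. For small $\varepsilon\ne0$ the cubic $X_\varepsilon$ is smooth, and its vanishing sphere $\delta$ shrinks to $o$ as $\varepsilon\to0$.

At $y=o$, the equation $\langle x,x,y\rangle=0$ on $C$ is $G_2(x)=0$, which has $2e$ distinct roots. So for a fixed small $\varepsilon\ne0$:

> every $y\in\delta$ lies outside $C$, and $\langle x,x,y\rangle=0$ has $2e$ distinct roots $x\in C$.

As $\delta$ is compact, this persists under small deformations of $C$ in $X_\varepsilon$. Good curves are dense by (R), so we may assume that $C$ is good.

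By (1), $f$ is now an unramified covering over $\delta$. The sphere is simply connected, so it lifts to a sphere $\tilde\delta\subset W$. Since $n\ge3$, we have $H^2(\tilde\delta,\mathbb Z)=0$. Thus $g,g',h$ vanish on $\tilde\delta$, and $[\tilde\delta]$ is primitive. By (5),
$$[\delta]=f_*[\tilde\delta]=\Psi(-\rho[\tilde\delta])\in M(X_\varepsilon,C).$$
This proves (B). ∎

## 4. The incidence correspondence: proof of (C)

Write points of $S\times S$ as $(s,s')=((l,x),(l',x'))$. Let $Z=E\times_XE$, formed using $r$, and let $Z^\circ\subset Z$ be the open subscheme where $x\ne x'$ and $l\ne l'$.

Let $N$ be the set of pairs $s\ne s'$ such that either $l=l'$, or $x=x'$ and $T_xC,T_xl,T_xl'$ are linearly dependent. The following general position statement is proved in §5.

**Lemma 1.** *The general curve $C$ is very free and has these properties.*

- (a) *$S$ is smooth of pure dimension $n-2$, and the fibres of $S\to C$ have dimension $n-3$.*
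- (b) *$\dim N\le n-3$, and $Z^\circ$ is generically reduced of pure dimension $n-2$.*
- (c) *Under the first projection, every component of $Z^\circ$ dominates a component of $S$. The general fibre over each component of $S$ has $5e-5$ points.*

Since $Z^\circ$ injects into $S\times S$, part (c) shows that $I$ is the closure of its image. In particular $I$ is symmetric.

The operator $\Phi\Psi$ is induced by the class
$$\Gamma=(p\times p)_*(r\times r)^*[\Delta_X]\in\mathrm{CH}_{n-2}(S\times S).$$
We first compute $\Gamma$ on the open set $U=(S\times S)\setminus(\Delta_S\cup N)$. Over $U$, the set $Z$ is the union of $Z^\circ$ and the divisor $Y=S\times_CS$ of $S\times S$. Here $Y$ is embedded in $E\times E$ by $y=y'=x$.

Near a point of $Y\cap U$, use affine coordinates on $\mathbb P^{n+1}$ and a local parameter $t$ on $C$. Write
$$y=x(t)+zv,\qquad y'=x(t')+z'v',$$
where $v,v'$ are direction vectors of $l,l'$. The equation $y=y'$ of $Z$ becomes
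$$(t-t')\tau+zv-z'v'=0,\qquad \tau=\frac{x(t)-x(t')}{t-t'}.$$
The vectors $\tau,v,v'$ are independent near our point, by the definition of $U$. So the ideal of $Z$ there is $(t-t',z,z')$.

Hence over $U$ the scheme $Z$ is the disjoint union of $Z^\circ$ and $Y$, and $Y$ is regularly embedded of codimension $3$. By (b), $Z^\circ$ contributes $I$ to $\Gamma$. By the excess intersection formula [Fu, Theorem 6.3], $Y$ contributes
$$c_{n-3}\big(T_xX/(T_xC\oplus T_xl\oplus T_xl')\big)\cap[Y].$$
Use subscripts for the two factors of $S\times S$. Then $[Y]=g_1'+g_2'$ and $c_1(T_xl)=2eg_1'-g_1$. So this contribution is the restriction to $U$ of
$$\Theta=(g_1'+g_2')\left\{\frac{1+e(n-1)g_1'}{(1+2g_1')(1+2eg_1'-g_1)(1+2eg_2'-g_2)}\right\}_{n-3},$$
where the braces select the part of degree $n-3$.

Only two properties of $\Theta$ matter. It is an integral sum of exterior products of tautological classes, so it kills primitive classes. Also $\Theta_*1=\deg(g'g^{n-3})=\deg F_x=6$.

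By the localization sequence, $\Gamma-I-\Theta$ is represented by an $(n-2)$-cycle on $\Delta_S\cup N$. Since $\dim N\le n-3$,
$$\Gamma-I-\Theta=\sum_k m_k[\Delta_{S_k}],$$
where the $S_k$ are the components of $S$. Apply both sides to the class $1$. By (4), $\Gamma_*1=\Phi(5eh)=5e$. Hence
$$m_k=5e-(5e-5)-6=-1$$
for every $k$. Thus $\Gamma=I-\Delta_S+\Theta$ in the integral Chow group, which proves (C). ∎

## 5. General position: proof of Lemma 1

**Very freeness.** By (R), one very free curve of each degree suffices. A smooth rational curve of degree $e$ on a smooth surface section of $X$ has a normal bundle sequence
$$0\to\mathcal O(e-2)\to N_{C/X}\to\mathcal O(e)^{n-2}\to0.$$
It is therefore very free if $e\ge3$.

For $e=2$, take general points $x,x'\in X$ and a line $L\subset X$ through the third point of $\overline{xx'}\cap X$. The conic residual to $L$ in the plane spanned by $L$ and $x$ joins $x$ to $x'$. Residual conics form an irreducible family with smooth general member. That member thus passes through two general points, so it is very free.

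Let $\mathcal H$ be the smooth irreducible variety of very free embeddings $u:\mathbb P^1\to X$ of degree $e$. Since $H^1(u^*T_X(-2))=0$, evaluation at one point, at two distinct points, and at a tangent direction gives smooth maps from $\mathcal H$ to $X$, $X\times X$ and $\mathbb P(T_X)$ [Ko, II.3.5].

So the usual Bertini–Kleiman argument applies. Take a variety mapping to one of these three spaces, and pull it back to $C$, to $(C\times C)\setminus\Delta_C$, or to the tangent lift of $C$, respectively. For general $C$, the result is empty or of the expected pure dimension, and it is smooth over the smooth locus of the variety.

**Proof of (a).** Apply this to $q:P\to X$ and to the finite set in (F).

**Proof of (b).** Let $K\subset P\times_XP$ be the open subscheme of triples $(l,l',y)$ with $l\ne l'$. Each of its components has dimension at least $3n-6$. By (F), the part of $K$ over any proper closed subset of $X$ has smaller dimension. Since $q$ is smooth over a dense open subset of $X$, it follows that $K$ is generically smooth of pure dimension $3n-6$, and that each component dominates both copies of $F$.

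Let $J\to K$ be the $\mathbb P^1\times\mathbb P^1$-bundle of choices $x\in l$, $x'\in l'$. Each pull-back below lowers dimension by $2n-2$, which proves (b).

| Scheme and map | Dimension | Pull-back |
|---|---|---|
| $J\to X\times X$ | $3n-4$ | $Z^\circ$ |
| $P\times_FP\to X\times X$ | $2n-2$ | the part of $N$ with $l=l'$ |
| $\mathbb P(T_yl\oplus T_yl')\to\mathbb P(T_X)$, a $\mathbb P^1$-bundle over $K$ | $3n-5$ | the part of $N$ with $x=x'$ |

**The count in (c).** Because evaluation is smooth, a general pair $(C,s)$ arises by choosing $(l,x)\in P$ general, and then $C$ general in a component of the family of curves through $x$. Such a curve has a general tangent direction at $x$, and the Bertini–Kleiman argument still applies to $C\setminus\{x\}$.

Let $\tilde X$ be the blow-up of $X$ along $l$, with exceptional divisor $R$. Projection from $l$ is a conic fibration $\tilde X\to\mathbb P^{n-1}$. The preimage of a general line is a smooth cubic surface $\Sigma\supset l$. On $\Sigma$ exactly five conics degenerate, giving ten distinct lines other than $l$. So the discriminant is a quintic. Its preimage $D$ has class $5(h-R)$, and away from $l$ it is the union of the lines meeting $l$.

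Every prime divisor of $\tilde X$ meets $\Sigma$, because $\operatorname{Pic}\tilde X=\mathbb Zh\oplus\mathbb ZR$ injects into $\operatorname{Pic}\Sigma$. Restricting to $\Sigma$ therefore shows that $D$ is reduced and does not contain $R$. It also shows that a general point of each component of $D$ lies on exactly one line meeting $l$.

The strict transform of $C$ meets $R$ once, transversally and outside $D$. Hence it meets $D$ transversally in $5(e-1)$ general points. These give exactly $5e-5$ points of $Z^\circ$ over $s$. The corresponding lines avoid $x$, since by the table $C$ has only finitely many secant lines in $X$.

**Dominance in (c).** This step only checks that defining $I$ as the closure of a graph loses no component. Put $\mathcal H_2=\mathcal H\times((\mathbb P^1)^2\setminus\Delta)$. The total space of the schemes $Z^\circ$ is
$$\mathcal Z=\mathcal H_2\times_{X\times X}J,$$
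which is smooth over $J$. It suffices to show that $(u,s,s')\mapsto(u,s)$ is generically finite on each component of $\mathcal Z$.

*Suppose $n\ge5$.* The general $F_y$ is smooth and connected, so $K$ and $J$ are irreducible. The fibre of $J$ over a general $(x,x')$ is homeomorphic to the set of $y\in\mathbb P^{n+1}$ with
$$\langle y,y,y\rangle=\langle x,y,y\rangle=\langle x,x,y\rangle=\langle x',y,y\rangle=\langle x',x',y\rangle=0.$$
This set is nonempty and connected, since $5\le n$. All lines through a general $x$ are free, so $q$ is smooth along them, and $J$ is smooth along this fibre. By generic smoothness the fibre is smooth, hence irreducible.

Every component of $\mathcal Z$ dominates $J$, hence $X\times X$. Since $\mathcal H_2$ and the general fibre of $J\to X\times X$ are irreducible, so is $\mathcal Z$. The count above now gives the claim, as $5e-5>0$.

*Suppose $n\le4$.* Then $K_F$ has a nonzero section, so no rational curve passes through a very general point of $F$. At a very general point of a component of $\mathcal Z$, each of $l,l'$ is such a point. In particular no plane in $X$ contains $l$.

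For fixed $l$, the $(n-1)$-dimensional family of pairs $(l',x')$ therefore maps to $D$ with finite fibres away from $l$. So $x'$ is general in a component of $D$. Near $x'$, the unique line meeting $l$ defines a morphism from $D$ to $F$.

If the fibre over $(u,s)$ had positive dimension at our point, then $C$ would lie in $D$. This morphism would then give a rational curve in $F$ through $l'$. It would be nonconstant because $C$ is not a line, a contradiction.

This proves Lemma 1 and completes the proof of the theorem. ∎
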